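\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title[Linear growth of spectral constants]{Linear growth of spectral constants for algebraic numerical ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma_n$ be the least constant with which the algebraic numerical range
is a spectral set for all Banach-algebra elements of algebraic degree at most
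$n$. Kania proved that $2n-1\le\Gamma_n<\infty$. He asked for the order of
growth of $\Gamma_n$, and whether $\Gamma_n=2n-1$. We prove that
\[
 \Gamma_n\le2\sqrt e\,(3n-1)<10n,
\]
so the growth is linear. The estimate holds under a Kreiss resolvent condition
on an arbitrary compact convex set. We also disprove the proposed formula:
$\Gamma_n>2n-1$ for every $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an element $a$ of a complex Banach algebra $\calA$ with $\|1\|=1$. Its
algebraic numerical range $V(a)$ is the set of values taken at $a$ by the
states of $\calA$. Write $\Psi(a,\calA)$ for the best constant $C$ in
\[
 \|p(a)\|\le C\max_{z\in V(a)}|p(z)|\qquad(p\in\C[z]).
\]
For Hilbert-space operators one may take $C=2$, by the recent solutions of
Crouzeix's conjecture \cite{Jin,LS}. In general $\Psi(a,\calA)$ can be
infinite, but Blazhko, Homza, Schwenninger, de Vries and Wojtylak \cite{BHDVW}
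showed that it is finite when $a$ is algebraic. Let $\Gamma_n$ be its supremum
over all $\calA$ and all $a$ whose minimal polynomial has degree at most $n$.

Kania \cite[Theorem~A]{Kania} proved that $2n-1\le\Gamma_n<\infty$. His upper
bound comes from an induction on the degree and grows faster than $\exp(n^3)$.
Separate arguments give $\Gamma_2<4.55$ and $\Gamma_3<184\,267$. At the end of
\cite[Section~3]{Kania} he asks whether $\Gamma_n=2n-1$ and, failing that, what
the order of growth is. We first determine the order.

\begin{theoremA}
For every $n\ge1$,
\[
 \Gamma_n\le2\sqrt e\,(3n-1).
\]
Hence $2n-1\le\Gamma_n<10n$. In particular, $\Psi(a,M_n(\C))<10n$ for every
matrix $a$ and every unital submultiplicative norm on $M_n(\C)$.
\end{theoremA}

This improves the bounds of \cite{Kania} for all $n\ge3$; for instance,
$\Gamma_3<26.4$. The numerical range enters the proof only through a resolvent
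estimate.

\begin{theoremB}
Let $K\subseteq\C$ be compact and convex. Suppose that $a$ has algebraic degree
at most $n$, that its spectrum lies in $K$, and that
\[
 \|(z-a)^{-1}\|\le\frac{C}{\dist(z,K)}\qquad(z\notin K).
\]
Then $\|p(a)\|\le2\sqrt e\,(3n-1)\,C\max_K|p|$ for every polynomial $p$.
\end{theoremB}

The closest earlier result is due to Vitse \cite{Vitse}, who obtained the
constant $\frac{16}{\pi}nC$ when $K$ is a disc. Her theorem extends the linear
bound for powers in the Kreiss matrix theorem \cite{Spijker}. Toh and Trefethen
\cite{TT} bounded Faber polynomials of a matrix in terms of its dimension on
domains with $C^2$ boundary. For Theorem~A we need all polynomials and a
constant independent of the shape of $K$, since a numerical range may be very
thin or have corners.

Our last result answers the question about the exact value in the negative.

\begin{theoremC}
For every $n\ge4$,
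\[
 \Gamma_n\ge2n-1+\frac1{500}.
\]
\end{theoremC}

To prove Theorem~B, we compare a scalar resolvent inside a convex polygon with
its values at the mirror images in the sides. The best of these comparisons
defines a superharmonic function of Riesz mass $O(n)$. A length--area argument
in the hyperbolic metric then selects one of its level curves as the contour in
Cauchy's formula. The mass is computed from angles subtended by the boundary,
as in the double-layer method of Delyon and Delyon \cite{DD}.

Theorem~C rests on an explicit example of degree four. We pass to higher degrees
by the separation of scales used in \cite[Proposition~3.1]{Kania}. The example
requires finitely many numerical inequalities between values of elementary
functions, all of which are tabulated. Theorems~A and~B do not depend on them.

Section~2 fixes the notation. Theorems~A and~B are proved in Section~3, and
Theorem~C in Section~4. The appendix contains the numerical work.

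\section{Preliminaries}

The set $V(a)$ is compact and convex, and it contains the spectrum of $a$. We
need two further standard facts (see \cite{BD} and \cite[Section~2]{BHDVW}):
\begin{align}
 \|(z-a)^{-1}\|&\le\dist(z,V(a))^{-1}&&(z\notin V(a)),\label{eq:resolvent}\\
 \max_{z\in V(a)}\Re(wz)&=\lim_{t\downarrow0}t^{-1}\log\|e^{twa}\|
 &&(w\in\C).\label{eq:support}
\end{align}
For a compact convex set $K$ with interior, $A(K)$ is the algebra of continuous
functions on $K$ that are holomorphic in the interior, with the supremum norm
$\|\cdot\|_K$. Polynomials are dense in it. Evaluation at $z$ is denoted by
$\delta_z$.

We write $\lambda_\Omega$ for the density of the hyperbolic metric of curvature
$-1$ on a simply connected domain $\Omega\ne\C$. It decreases as $\Omega$
grows, and for a half-plane it is the reciprocal of the distance to the
boundary.

\begin{lemma}\label{lem:isoperimetric}
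If $U$ is relatively compact in $\Omega$ and has piecewise smooth boundary,
then
\[
 \int_U\lambda_\Omega^2\,dA\le\int_{\partial U}\lambda_\Omega\,|dz|.
\]
\end{lemma}

\begin{proof}
Both sides are conformally invariant, so let $\Omega$ be the unit disc. There
$\lambda=2/(1-|z|^2)$ satisfies $\Delta\log\lambda=\lambda^2$ and
$|\nabla\log\lambda|\le\lambda$. Apply Green's formula.
\end{proof}

The modulus of the annulus $1<|z|<e^m$ is $m$. For $0<r<1$, the unit disc slit
along $[0,r]$ has modulus $\mu(r)$, the Gr\"otzsch function, and
\begin{equation}\label{eq:grotzsch}
 \mu'(r)=-\frac{\pi^2}{4r(1-r^2)\calK(r)^2},\qquad
 \calK(r)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-r^2\sin^2\theta}};
\end{equation}
see \cite[Chapter~5]{AVV}.

\section{The linear upper bound}

In this section $\Omega$ is the interior of a compact convex polygon and
$\lambda=\lambda_\Omega$. We fix a non-zero rational function $R$ which
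vanishes at infinity, has at most $n$ poles, all in $\Omega$, and satisfies
\begin{equation}\label{eq:kreiss}
 |R(z)|\le\frac1{\dist(z,\Omega)}\qquad(z\notin\overline\Omega).
\end{equation}
Zeros and poles are counted with multiplicity, so $R$ has at most $n-1$ finite
zeros. Put $M=2\pi(3n-1)$.

\begin{lemma}\label{lem:majorant}
There is a continuous function $u:\overline\Omega\to[0,\infty]$, zero on
$\partial\Omega$ and infinite at the poles of $R$, with the following
properties.
\begin{enumerate}
\item[(i)] $|R|\le e^u\lambda$ in $\Omega$.
\item[(ii)] The function $u$ is piecewise real-analytic with $\nabla u\neq0$
almost everywhere. For almost every $t>0$, the set $U_t=\{u>t\}$ is bounded by
finitely many analytic arcs, and
\[
 \int_{\partial U_t}|\nabla u|\,|dz|\le M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_N$ be the sides of $\Omega$. Let $H_j\supseteq\Omega$ be the
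open half-plane whose boundary contains $E_j$, and let $z^{(j)}$ be the mirror
image of $z$ in $\partial H_j$. The Green function of $H_j$ is
\[
 G_j(z,w)=\log\frac{|z^{(j)}-w|}{|z-w|}.
\]
With $\alpha$ running over the poles and $\beta$ over the finite zeros of $R$,
define
\[
 u_j(z)=\sum_\alpha G_j(z,\alpha)
 +\sum_{\beta\notin\overline{H_j}}G_j(z,\beta^{(j)}),
 \qquad u=\min_ju_j.
\]
Each $u_j$ is positive and superharmonic in $H_j$, zero on $\partial H_j$, and
infinite at every $\alpha$. Therefore $u$ is positive and superharmonic in
$\Omega$, and it has the stated values on $\partial\Omega$ and at the poles.

Let $z\in\Omega$, and compare the factorisations of $R(z)$ and $R(z^{(j)})$.
The ratio of the moduli of corresponding factors is $e^{G_j(z,\alpha)}$ for a
pole, $e^{G_j(z,\beta^{(j)})}$ for a zero outside $\overline{H_j}$, and at most
one for any other zero. Also $\dist(z^{(j)},\Omega)\ge\dist(z,\partial H_j)$.
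Hence, wherever $u_j$ is finite, \eqref{eq:kreiss} gives
\[
 |R(z)|\le e^{u_j(z)}|R(z^{(j)})|
 \le e^{u_j(z)}\lambda_{H_j}(z)\le e^{u_j(z)}\lambda(z).
\]
Minimising over $j$ proves (i).

Each $u_j$ is the logarithm of the modulus of a non-constant rational function.
It thus has finitely many critical points, and the sets $U_t$ are
semialgebraic. This gives the regularity assertions in (ii). Let
$\nu=-\Delta u$, a positive measure on $\Omega$. By Gauss's theorem, the
integral in (ii) equals $\nu(U_t)$ for almost every $t$. It therefore suffices
to prove that $\nu(\Omega)\le M$.

The function $u$ is Lipschitz near $\partial\Omega$. It coincides with $u_j$
near each relatively interior point of $E_j$, because the other $u_k$ are
positive there. Apply Gauss's theorem to inner parallel polygons and let them
exhaust $\Omega$. This yields
\[
 \nu(\Omega)=\sum_j\int_{E_j}\partial_{\mathbf n}u_j\,|dz|,
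\]
where $\mathbf n$ is the inner normal. On $E_j$ we have
\[
 \partial_{\mathbf n}G_j(z,w)=\frac{2\dist(w,\partial H_j)}{|z-w|^2},
\]
and the integral of this over $E_j$ is twice the angle subtended by $E_j$ at
$w$. At a pole these angles add up to $2\pi$. For a zero $\beta$, the angles at
$\beta^{(j)}$ and at $\beta$ are equal, and only the sides visible from the
exterior point $\beta$ occur. By convexity, their angles add up to at most
$\pi$. Consequently $\nu(\Omega)\le4\pi n+2\pi(n-1)=M$.
\end{proof}

\begin{lemma}\label{lem:contour}
If $p$ is a polynomial with $|p|\le1$ on $\Omega$, then
\[
 J:=\left|\frac1{2\pi i}\int_{\partial\Omega}p(z)R(z)\,dz\right|
 \le\frac{\sqrt e\,M}{\pi}.
\]
\end{lemma}

\begin{proof}
For $t>0$, the set $U_t$ is relatively compact in $\Omega$ and contains all the
poles of $R$. Let $A(t)\in(0,\infty)$ be its hyperbolic area, and let $\ell(t)$
be the hyperbolic length of its boundary. By the coarea formula, $A$ is locally
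absolutely continuous and
\[
 -A'(t)=\int_{\partial U_t}\frac{\lambda^2}{|\nabla u|}\,|dz|
\]
almost everywhere. The Cauchy--Schwarz inequality and
Lemma~\ref{lem:majorant}(ii) now give
\begin{equation}\label{eq:length-area}
 \ell(t)^2\le-MA'(t)\qquad\text{for almost every }t>0.
\end{equation}

We use this inequality twice. First, $A\le\ell$ by
Lemma~\ref{lem:isoperimetric}. Hence $(1/A)'\ge1/M$, and so $A(t)\le M/t$.
Second, moving the contour to $\partial U_t$ and using
Lemma~\ref{lem:majorant}(i), we obtain $2\pi J\le e^t\ell(t)$. Substitute this
in \eqref{eq:length-area} and integrate over $[t,\infty)$:
\[
 2\pi^2J^2e^{-2t}\le MA(t)\le\frac{M^2}{t}.
\]
The choice $t=1/2$ gives the assertion.
\end{proof}

\begin{proof}[Proofs of Theorems A and B]
Let $a$ and $K$ be as in Theorem~B, and choose $\Omega\supset K$. For a
functional $\varphi$ of norm one, put $R(z)=C^{-1}\varphi((z-a)^{-1})$. The
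product of $R$ with the minimal polynomial of $a$ is a polynomial of degree
less than $n$. Thus either $R=0$ or $R$ satisfies the assumptions of this
section. Cauchy's formula and Lemma~\ref{lem:contour} yield
\[
 |\varphi(p(a))|\le2\sqrt e\,(3n-1)\,C\sup_\Omega|p|.
\]
Taking the supremum over $\varphi$ and shrinking $\Omega$ to $K$ proves
Theorem~B. By \eqref{eq:resolvent}, it applies with $K=V(a)$ and $C=1$, which
proves Theorem~A.
\end{proof}

\section{Failure of the formula $\Gamma_n=2n-1$}

\subsection{From exponential sums to operators}

The norm in the next proof follows the known correspondence between numerical
ranges and entire functions of exponential type; see Bollob\'as \cite{Bollobas}.

\begin{lemma}\label{lem:realisation}
Let $K$ be a compact convex polygon with interior, given by one inequality
$\Re(-\omega z)\le b_\omega$ for each side. Let
$L=\sum_{k=1}^nc_k\delta_{z_k}$, with distinct $z_k\in K$ and non-zero $c_k$.
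Suppose that, for every side,
\[
 \Bigl|\sum_kc_ke^{-t\omega z_k}\Bigr|\le\Theta e^{b_\omega t}\qquad(t\ge0).
\]
Then $|L(g)|\le\Theta\Gamma_n\|g\|_K$ for all $g\in A(K)$.
\end{lemma}

\begin{proof}
Put $H(w)=\max_K\Re(-wz)$ and $f(w)=\sum c_ke^{-wz_k}$. Two adjacent sides with
common vertex $v$ determine a sector of opening less than $\pi$ on which
$H(w)=\Re(-wv)$. The function $f(w)e^{wv}$ has exponential type and is bounded
by $\Theta$ on both boundary rays of this sector. The Phragm\'en--Lindel\"of
principle therefore gives $|f|\le\Theta e^H$ on all of $\C$.

Equip $\C^n$ with the norm
\[
 \|x\|=\sup_{w\in\C}e^{-H(w)}\Bigl|\sum_kc_kx_ke^{-wz_k}\Bigr|,
\]
and let $T=\operatorname{diag}(z_1,\dots,z_n)$. Since $H$ is subadditive,
$\|e^{-wT}\|\le e^{H(w)}$. Hence $V(T)\subseteq K$ by \eqref{eq:support}. The
vector $\mathbf1=(1,\dots,1)$ has norm at most $\Theta$. Taking $w=0$ in the
definition of the norm, we obtain
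\[
 |L(p)|\le\|p(T)\mathbf1\|\le\Theta\Gamma_n\|p\|_K
\]
for polynomials $p$. The general case follows by density.
\end{proof}

All decimals in the following definitions are exact. Set
\[
 \zeta=1.03+0.528i,\qquad
 L=1.4\,\delta_0-4.39\,\delta_1+e^{-i/10}\delta_\zeta+e^{i/10}\delta_{\bar\zeta}.
\]
The associated exponential sum is
\[
 f(w)=1.4-4.39e^{-w}+2e^{-1.03w}\cos(0.528w+0.1).
\]
From now on, $K$ is the polygon defined by $\Re(-\omega_jz)\le b_j$ and
$\Re(-\bar\omega_jz)\le b_j$, where
\[
\begin{array}{c|cccccccc}
 j&1&2&3&4&5&6&7&8\\ \hline
 \omega_j&1+0.135i&1+0.44i&1+0.9i&0.64+i&0.4+i&0.22+i&i&-1\\
 b_j&0.0678&0.0883&0.1597&0.2001&0.2434&0.3254&0.528&8
\end{array}
\]
It is symmetric about the real axis. Its vertices in the closed upper
half-plane are $v_0=-0.0678$, $v_7=8+0.528i$ and, to five decimal places,
\begin{align*}
 v_1&=-0.05873+0.06721i,&v_2&=-0.02000+0.15522i,&v_3&=0.04809+0.23088i,\\
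 v_4&=0.18042+0.31557i,&v_5&=0.45556+0.42562i,&v_6&=0.92091+0.52800i.
\end{align*}
The points $0$ and $1$ lie in the interior of $K$. The points $\zeta$ and
$\bar\zeta$ lie in the relative interiors of the horizontal sides.

\begin{lemma}\label{lem:rays}
For $1\le j\le8$ and $t\ge0$,
\[
 |f(t\bar\omega_j)|=|f(t\omega_j)|\le(1+10^{-6})e^{b_jt}.
\]
\end{lemma}

This is proved in Appendix~\ref{app:rays}.

\subsection{A hyperbolic distance}

To make $L(g)$ large, we need $0$ and $1$ to be far apart in the hyperbolic
metric of $K$. We use a consequence of Gr\"otzsch's area inequality. Let
$\Sigma=\{\tau:|\Im\tau|<\pi/2\}$. For $S>0$ put
\[
 \chi(\xi)=\frac{\sinh S}{2\cosh\xi\,\cosh(\xi-S)}.
\]

\begin{lemma}\label{lem:area}
Let $D\subseteq\Sigma$ be a simply connected domain, symmetric about the real
axis and containing $I=[0,S]$. The hyperbolic distance $s$ from $0$ to $S$ in
$D$ satisfies
\[
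 s\ge S+\frac1\pi\int_{\Sigma\setminus D}\chi(\Re\tau)\,dA(\tau).
\]
\end{lemma}

\begin{proof}
By symmetry, $I$ is a geodesic segment in both domains, and its length in
$\Sigma$ is $S$. The rings $\Sigma\setminus I$ and $D\setminus I$ therefore
have moduli $m(S)$ and $m(s)$, where $m(x)=\mu(\tanh(x/2))$. Put
\[
 r=\tanh\frac S2,\qquad Q(\tau)=\frac1{\sinh\tau\,\sinh(\tau-S)},\qquad
 P=\int_0^S|Q|^{1/2}\,d\xi=\frac{2\calK(r)}{\cosh(S/2)}.
\]
The integral is evaluated by substituting $\tanh(\xi-S/2)=r\sin\theta$. From
\eqref{eq:grotzsch} we get
\[
 -m'(S)=\frac{\pi^2}{8r\calK(r)^2}=\frac{\pi^2}{P^2\sinh S}.
\]
The middle expression decreases with $S$, so $m$ is convex.

The function $Q$ is negative on the interior of $I$ and on $\partial\Sigma$,
and the period of $\sqrt Q\,d\tau$ around $I$ is $\pm2iP$. It follows that a
conformal map $\Phi$ of $\Sigma\setminus I$ onto $1<|z|<e^{m(S)}$ has
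$(\Phi'/\Phi)^2=\pi^2Q/P^2$. In the metric $|\Phi'/\Phi|\,|d\tau|$, every
closed curve surrounding $I$ has length at least $2\pi$. The length--area
principle \cite[Chapter~4]{Ahlfors} gives
\[
 2\pi m(s)\le\int_{D\setminus I}\left|\frac{\Phi'}{\Phi}\right|^2dA
 =2\pi m(S)-\frac{\pi^2}{P^2}\int_{\Sigma\setminus D}|Q|\,dA.
\]
Since $|\sinh\tau|\le\cosh(\Re\tau)$, we have
$|Q(\tau)|\ge2\chi(\Re\tau)/\sinh S$. Combining these estimates with the
convexity of $m$, we obtain
\[
 \frac{-m'(S)}{\pi}\int_{\Sigma\setminus D}\chi\,dA
 \le m(S)-m(s)\le-m'(S)(s-S).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:distance}
The hyperbolic distance $s$ between $0$ and $1$ in the interior of $K$ exceeds
$4.867$.
\end{lemma}

\begin{proof}
Put $h=0.0678$, $c=1.92$ and
\[
 \psi(z)=\log(1+z/h)+cz.
\]
On the interior of $K$ we have $\Re\psi'>0$. By convexity, $\psi$ maps this
interior conformally onto a symmetric domain $D$. Also $\psi(0)=0$ and
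$S:=\psi(1)>4.6767$.

Along the boundary path from $v_0$ to $v_7$, write $\psi=\xi+i(\pi/2-\ell)$.
Consider one side of this path, with direction $e^{i\theta}$, where
$0\le\theta<\pi/2$. Since $0<\arg(z+h)<\pi/2$, we have
$\Re(e^{i\theta}\psi')>0$, so $\xi$ increases. For real $x$, let $\rho(x)$ be
the signed distance from $x$ to the line of the side, counted positive below
the line. The derivative of $\arg\psi'$ along the side is
\[
 \Im\Bigl(e^{i\theta}\frac{\psi''}{\psi'}\Bigr)
 =\frac{\rho(-h)}{|z+h|^2}-\frac{\rho(-h-1/c)}{|z+h+1/c|^2}.
\]
This is non-negative, because $\rho(-h)\ge\max\{0,\rho(-h-1/c)\}$ and
$|z+h|\le|z+h+1/c|$. Thus $\ell$ is a concave function of $\xi$ on each side.

At $v_0$ the limit of $\ell$ is $\arctan0.135>0$. Table~\ref{tab:area} shows
that $\ell>0$ at $v_1,\dots,v_6$, and $\ell$ increases from $v_6$ to $v_7$.
Hence $\ell>0$ on the whole path. On the side $\Re z=8$ we have $|\Im\psi|<1.1$
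and $\Re\psi>15$. By the maximum principle, $D\subseteq\Sigma$. Moreover, in the
half-plane $\Re\tau<15$ the domain $D$ is bounded by the graphs
$\Im\tau=\pm(\pi/2-\ell(\xi))$. Lemma~\ref{lem:area} gives
\[
 s\ge S+\frac2\pi\int_{-\infty}^{15}\chi(\xi)\ell(\xi)\,d\xi.
\]

Take two points on the same side, with values $\xi_0<\xi_1$, $\ell_0,\ell_1$
and $\chi_0,\chi_1$. Both $\ell$ and $\log\chi$ are concave, so they lie above
their chords. Jensen's inequality then yields
\begin{equation}\label{eq:quadrature}
 \int_{\xi_0}^{\xi_1}\chi\ell\,d\xi\ge\frac{\xi_1-\xi_0}{2}
 \bigl(\ell_0\chi_0^{2/3}\chi_1^{1/3}+\ell_1\chi_0^{1/3}\chi_1^{2/3}\bigr).
\end{equation}
The lower bounds for \eqref{eq:quadrature} in Table~\ref{tab:area} add up to
$0.3005$. Therefore $s>4.6767+0.6/\pi>4.867$.
\end{proof}

\subsection{The lower bound in every degree}

\begin{proof}[Proof of Theorem C]
By Lemma~\ref{lem:distance}, there is a conformal map $g$ of the interior of
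$K$ onto the unit disc with $g(0)=\tanh0.87$ and $g(1)=-\tanh(s/2-0.87)$. It
extends continuously to $K$, and
\[
 1.4\,g(0)-4.39\,g(1)>1.4\tanh0.87+4.39\tanh1.5635>5.003.
\]
After multiplying $g$ by a constant slightly less than one, we may also assume
that $\|g\|_K<1$.

We next adjust $g$ at the two boundary points. The function $d(z)=i(z-\zeta)$
has non-negative real part on $K$. With $\gamma=e^{i/10}$ and $\eps>0$, define
$g_\eps\in A(K)$ by
\[
 \frac{\gamma+g_\eps}{\gamma-g_\eps}
 =\frac{\gamma+g}{\gamma-g}+\frac{\eps}{d+\eps^2}.
\]
Then $\|g_\eps\|_K<1$. As $\eps\downarrow0$, we have $g_\eps(\zeta)\to\gamma$
and $g_\eps\to g$ at every other point of $K$. Perform the same operation at
$\bar\zeta$, with $\bar\gamma$ in place of $\gamma$. We obtain functions
$g\in A(K)$ such that
\begin{equation}\label{eq:seven}
 \|g\|_K<1,\qquad\Re L(g)>7.003,\qquad
 g(\zeta)\text{ is arbitrarily close to }\gamma.
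\end{equation}

Now let $n\ge4$, and put $r=n-3$ and $\theta=(1+10^{-6})^{-1}$. Define
\[
 e_1=\theta,\qquad e_k=(-1)^{k-1}\quad(2\le k\le r),\qquad e_{r+1}=0,
 \qquad c_k=e_k-e_{k+1}.
\]
Then $\sum c_k=\theta$ and $\sum(-1)^{k-1}c_k=2r-2+\theta$. For small $\eps>0$,
put $\eps_k=\eps^k$ for $k<r$ and $\eps_r=0$. The functional
\[
 L_\eps=\theta(L-\bar\gamma\delta_\zeta)
 +\bar\gamma\sum_{k=1}^rc_k\delta_{\zeta-i\eps_k}
\]
is supported on $n$ distinct points of $K$.

We claim that $L_\eps$ satisfies the hypothesis of Lemma~\ref{lem:realisation}
with $\Theta=1+o(1)$ as $\eps\downarrow0$. Fix a side with data $(\omega,b)$,
and consider $e^{-bt}L_\eps(e^{-t\omega z})$. On bounded intervals it converges
uniformly to $\theta e^{-bt}f(t\omega)$, which has modulus at most one by
Lemma~\ref{lem:rays}. As $t\to\infty$, all its terms decay exponentially,
uniformly in small $\eps$, with two exceptions. For $\omega=-i$, the term at
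$\bar\zeta$ has modulus $\theta$. For $\omega=i$, the terms near $\zeta$ have a
sum of modulus
\[
 \Bigl|\sum_{k=1}^rc_kx_k\Bigr|=\Bigl|\sum_{k=1}^re_k(x_k-x_{k-1})\Bigr|\le1,
\]
where $x_0=0$ and the numbers $x_k=e^{-\eps_kt}$ increase to $x_r=1$. This
proves the claim.

Finally, as in \cite[Proposition~3.1]{Kania}, we place the zeros of a Blaschke
product at the intermediate scales:
\[
 B_\eps(z)=\prod_{j=1}^{r-1}\frac{d(z)-\eps^{j+1/2}}{d(z)+\eps^{j+1/2}}.
\]
We have $\|B_\eps\|_K\le1$, and $B_\eps\to1$ at $0$, $1$ and $\bar\zeta$. Since
$d(\zeta-i\eps_k)=\eps_k$, we also have
$B_\eps(\zeta-i\eps_k)\to(-1)^{k-1}$. Consequently
\[
 L_\eps(gB_\eps)\longrightarrow\theta L(g)+(2r-2)\bar\gamma g(\zeta).
\]
Lemma~\ref{lem:realisation} and \eqref{eq:seven} now give
\[
 \Gamma_n\ge7.003\,\theta+2n-8>2n-1+\frac1{500}.\qedhere
\]
\end{proof}

\begin{remark}
We do not decide whether $\Gamma_2=3$ or whether $\Gamma_3=5$. In degree two,
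the bound $4.55$ of \cite{Kania} remains better than Theorem~A. The limit points
of $\Gamma_n/n$ lie in $[2,6\sqrt e\,]$, and Theorem~C is compatible with
$\Gamma_n/n\to2$.
\end{remark}

\appendix
\section{Numerical estimates}

\subsection{Proof of Lemma~\ref{lem:rays}}\label{app:rays}

The equality holds because $f$ is real on the real axis. We have $|f(0)|<1$ and
$|\zeta|<1.16$. For $j=8$, therefore,
\[
 |f(-t)|\le1+6.39(e^{1.16t}-1)\le e^{8t}.
\]

Fix $j\le7$ and write $L=\sum a_k\delta_{z_k}$. Put $\kappa_k=b_j+\omega_jz_k$,
so that $\Re\kappa_k\ge0$, and define
\[
 F(t)=e^{-b_jt}f(t\omega_j)=\sum_ka_ke^{-\kappa_kt},\qquad
 q(t)^2=\frac12\min_{y\in\mathbb R}\sum_k|a_k|\,|\kappa_k-iy|^2e^{-t\Re\kappa_k}.
\]
Let $t_0<t_1$. For the value of $y$ that is optimal at $t_0$, the second
derivative of $e^{iyt}F(t)$ is bounded by $2q(t_0)^2$ on $[t_0,t_1]$. Suppose
that $|F(t_0)|\le1-d_0^2$ and $|F(t_1)|\le1-d_1^2$, with $d_0,d_1\ge0$. For
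$0<x<1$, the error bound for linear interpolation gives
\[
 |F(t_0+x(t_1-t_0))|\le1-(1-x)d_0^2-xd_1^2+x(1-x)(t_1-t_0)^2q(t_0)^2.
\]
Since $d_0^2/x+d_1^2/(1-x)\ge(d_0+d_1)^2$, it follows that $|F|\le1$ on
$[t_0,t_1]$ whenever
\begin{equation}\label{eq:criterion}
 d_0+d_1\ge(t_1-t_0)q(t_0).
\end{equation}
For each $j$, Table~\ref{tab:rays} lists points $t$, lower bounds $d$ for
$\sqrt{1-|F(t)|}$, and upper bounds for $q(t)$. Every consecutive pair satisfies
\eqref{eq:criterion}. Thus $|F|\le1$ up to the last listed point.

For $j\le6$, the non-increasing majorant $\sum|a_k|e^{-t\Re\kappa_k}$ is less
than $0.99$ at that last point, which completes these cases.

For $j=7$ and $t\ge4$, put $E=e^{-0.528t}$ and
\[
 X=1.4e^{i(1.03t+0.1)}-4.39e^{i(0.03t+0.1)}+Ee^{0.2i}.
\]
Then $|F|^2=|1+EX|^2=1+E(2\Re X+E|X|^2)$. On $[4,10]$ we have $\Re X<-2.5$ and
$E|X|^2<4.3$. On $[10,30]$ we have $\Re X<-0.9$ and $E|X|^2<0.2$. Hence
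$|F|\le1$ on $[4,30]$. For $t\ge30$, we have
$|F|\le1+5.8e^{-15.84}<1+10^{-6}$.\qed

\begin{table}[ht]
\caption{Data for criterion \eqref{eq:criterion}.}\label{tab:rays}
\scriptsize\setlength{\tabcolsep}{3pt}
\begin{tabular}{cc|*{17}{c}}
\hline
$j=1$&$t$&0&.35&1.2&2.1&2.9&3.5&3.8&4&4.25&5&6\\
&$d$&0&.80&.71&.40&.20&.082&.033&.025&.056&.15&.24\\
&$q$&2.02&1.67&1.06&.66&.43&.32&.27&.25&.22&.15\\ \hline
$j=2$&$t$&0&.3&1&1.8&2.5&2.95&3.2&3.35&3.5&3.8&4.6\\
&$d$&0&.73&.70&.41&.20&.097&.044&.026&.038&.092&.22\\
&$q$&2.20&1.87&1.28&.84&.58&.46&.41&.38&.35&.30\\ \hline
$j=3$&$t$&0&.25&.8&1.35&1.8&2.1&2.3&2.42&2.5&2.58&2.72&3&3.7\\
&$d$&0&.64&.58&.36&.21&.12&.066&.037&.028&.035&.069&.14&.33\\
&$q$&2.37&2.05&1.51&1.13&.91&.80&.74&.70&.68&.66&.63&.57\\ \hline
$j=4$&$t$&0&.25&.8&1.3&1.7&2.05&2.4&2.65&2.85&3&3.1&3.2&3.35&3.65&4.4\\
&$d$&0&.52&.46&.29&.22&.18&.14&.10&.072&.044&.033&.040&.073&.15&.39\\
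&$q$&1.86&1.67&1.33&1.11&.97&.88&.79&.74&.71&.68&.67&.65&.63&.59\\ \hline
$j=5$&$t$&0&.2&.7&1.15&1.5&1.85&2.4&3.1&3.65&3.95&4.1&4.2&4.4&4.9&6\\
&$d$&0&.39&.38&.22&.17&.23&.32&.29&.16&.077&.040&.037&.091&.26&.62\\
&$q$&1.52&1.42&1.21&1.06&.97&.89&.78&.68&.62&.59&.57&.56&.55&.51\\ \hline
$j=6$&$t$&0&.2&.6&.9&1.1&1.2&1.3&1.5&2&3&4.2&4.85&5.1&5.25&5.7&7&9\\
&$d$&0&.32&.29&.16&.074&.049&.070&.16&.38&.57&.31&.097&.034&.054&.18&.47&.29\\
&$q$&1.39&1.31&1.16&1.07&1.01&.99&.96&.92&.81&.66&.52&.47&.45&.44&.41&.34\\ \hline
$j=7$&$t$&0&.15&.45&.7&.83&.9&.95&1.03&1.2&1.7&3&4\\
&$d$&0&.22&.21&.11&.056&.031&.032&.065&.15&.41&.87&.70\\
&$q$&1.41&1.34&1.21&1.12&1.07&1.05&1.03&1.01&.96&.82&.57\\ \hline
\end{tabular}
\end{table}

\subsection{The integral in Lemma~\ref{lem:distance}}

Table~\ref{tab:area} lists twenty consecutive points of the upper boundary of
$K$. Each is either a vertex or is specified by its exact real part. The values
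of $\xi$ and $\ell$ are rounded. The column ``bound'' is a lower bound for the
right-hand side of \eqref{eq:quadrature} on the interval that ends at the given
point.

\begin{table}[ht]
\caption{Data for inequality \eqref{eq:quadrature}.}\label{tab:area}
\small
$\begin{array}{rrrr|rrrr}
\hline
\text{point}&\xi&\ell&\text{bound}&\text{point}&\xi&\ell&\text{bound}\\ \hline
-.06645&-2.033&.1150&&v_4&2.125&.0606&.0209\\
-.064425&-1.112&.0862&.0037&.27&2.491&.0910&.0271\\
-.061725&-.519&.0478&.0061&.36&2.833&.0911&.0303\\
v_1&-.112&.0051&.0034&v_5&3.172&.0708&.0264\\
-.0487&.212&.0363&.0036&.6&3.632&.0920&.0343\\
-.0355&.538&.0325&.0075&.75&4.084&.0891&.0337\\
v_2&.835&.0007&.0038&v_6&4.573&.0665&.0249\\
.0113&1.132&.0297&.0039&1.1&5.051&.1324&.0194\\
v_3&1.430&.0219&.0070&1.4&5.824&.2117&.0221\\
.11&1.774&.0621&.0138&2&7.289&.3070&.0086\\ \hline
\end{array}$
\end{table}

\end{document}
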